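\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\numberwithin{equation}{section}

\title[Long cycles and generalized involution models]{Long cycles and generalized involution models of projective reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caselli and Marberg on the existence of generalized involution models for the projective reflection groups $G(r,p,q,n)$ with $n\neq 2$. The necessary conditions come from one computation with an $n$-cycle and one with an $(n-1)$-cycle. The models come from the classical involution model of the symmetric group, which is the only result we use beyond textbook material. No computer calculation is needed, even for the exceptional groups. We also give a brief proof of the criterion for two groups $G(r,p,q,n)$ and $G(r,p',q',n)$ to be isomorphic.
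\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$, write $\Theta_G$ for the sum of its irreducible complex characters. A family of linear characters $\lambda_i$ of subgroups $H_i\subset G$ is called a \emph{model} when $\sum_i \Ind_{H_i}^G(\lambda_i)=\Theta_G$. The basic instance is due to Inglis, Richardson, and Saxl. Here and below, the identity counts as an involution.

\begin{exa}\label{irs}
Given an involution $\sigma\in S_n$ and an element $w$ of its centralizer, let $\epsilon_\sigma(w)$ be the sign of $w$ as a permutation of the points moved by $\sigma$. Then
\[
\Theta_{S_n}=\sum_\sigma \Ind_{C_{S_n}(\sigma)}^{S_n}(\epsilon_\sigma),
\]
where $\sigma$ runs over representatives of the conjugacy classes of involutions. This is the theorem of \cite{IRS}, tensored with the sign character. Taking outer products, we get the same formula with $S_n$ replaced by any Young subgroup.
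\end{exa}

Bump and Ginzburg \cite{BG} extended this pattern by allowing a twist. If $\nu$ is an automorphism of $G$ with $\nu^2=1$, then the rule $\omega\mapsto g\,\omega\,\nu(g)^{-1}$ defines an action of $G$ on
\[
\cI_{G,\nu}\eqdef\{\omega\in G:\omega\,\nu(\omega)=1\}.
\]
Its orbits are the \emph{twisted classes} and its stabilizers are the \emph{twisted centralizers}. A \emph{generalized involution model} (GIM) with respect to $\nu$ is a model whose subgroups are the twisted centralizers of a set of representatives of the twisted classes. We say that $G$ has a GIM if it has one with respect to some $\nu$.

The groups that concern us were introduced by Caselli \cite{Ca1}. Let $r,p,q,n$ be positive integers such that $p\mid r$, $q\mid r$, and $pq\mid rn$. Let $G(r,n)$ be the group of monomial $n\times n$ matrices whose nonzero entries are $r$th roots of unity. The subgroup in which the product of these entries has order dividing $r/p$ is the reflection group $G(r,p,n)$. It contains the group $C_q$ of scalar matrices of order dividing $q$, and we set
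\[
G(r,p,q,n)\eqdef G(r,p,n)/C_q.
\]
Our purpose is to give a simple proof of the following theorem of Caselli and Marberg \cite[Theorem 1.6]{CM}.

\begin{thm}\label{main}
Suppose $n\neq 2$, and put $G=G(r,p,q,n)$ and $d=\gcd(p,n)$.
\begin{enumerate}
\item If $d=1$ and at least one of $q$, $n$ is odd, then $G$ has a GIM.
\item If $d=2$ and $G$ has a GIM, then $q$ is even.
\item If $d=3$, then $G$ has a GIM exactly when $(r,p,q,n)$ is one of
\begin{equation}\label{four}
(3,3,3,3),\qquad (6,3,3,3),\qquad (6,6,3,3),\qquad (6,3,6,3).
\end{equation}
\item If $d=4$ and $G$ has a GIM, then $r\equiv p\equiv q\equiv n\equiv 4 \pmod 8$.
\item If $d\geq 5$, then $G$ has no GIM.
\end{enumerate}
\end{thm}

The proof in \cite{CM} develops a conjugacy criterion for $G(r,p,n)$, a description of the automorphisms of $G$, and an isomorphism theorem. It also draws on Caselli's comparison of $|\cI_{G,\tau}|$ with $\Theta_G(1)$ for complex conjugation $\tau$ \cite{Ca2}, on Marberg's classification for $q=1$ \cite{Ma}, on results in Baddeley's thesis \cite{B}, and on computer calculations for small parameters. We use none of these. Our argument has four parts.

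\begin{itemize}
\item The automorphism in a GIM must invert every conjugacy class. Testing it on a few explicit elements shows that it is $\tau$ followed by conjugation by a monomial matrix, apart from some small cases (Lemma \ref{rigid}).
\item Testing it on an $n$-cycle gives a single congruence modulo $d$. The necessary conditions in parts (3)--(5) follow at once (Lemma \ref{cycle} and Proposition \ref{large}).
\item If $d=2$ and $q$ is odd, then $\Theta_G$ takes different values at an $(n-1)$-cycle and at its negative, while the character induced from a GIM could not. This gives part (2) (Proposition \ref{two}).
\item The models in parts (1) and (3) are built directly by the method of little groups (Propositions \ref{coprime} and \ref{exceptions}).
\end{itemize}

Throughout, we view $G$ as the semidirect product of an abelian group with $S_n$. This viewpoint also shortens the proof of the isomorphism theorem \cite[Theorem 1.3]{CM}, so we include it in Section \ref{iso-sect}, although Theorem \ref{main} does not depend on it.

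\begin{thm}\label{iso}
If $pq=p'q'$, then $G(r,p,q,n)\cong G(r,p',q',n)$ exactly when one of the following holds:
\begin{enumerate}
\item[(i)] $\gcd(p,n)=\gcd(p',n)$ and $\gcd(q,n)=\gcd(q',n)$;
\item[(ii)] $n=2$, and each of $p+p'$, $q+q'$, $\frac{r}{pq}$ is an odd integer.
\end{enumerate}
\end{thm}

We do not revisit the separate classification of GIMs in rank two \cite[Theorem 1.5]{CM}, or the cases that Theorem \ref{main} leaves undecided.

Several of our steps have precedents. Lemma \ref{inverting} is the twisted Frobenius--Schur argument of \cite{KM,BG}. Lemma \ref{rigid} is a version of \cite[Lemma 10.1]{CM}, and its normalization by a diagonal matrix follows \cite[Lemma 4.4]{Ma}. An $n$-cycle is used in \cite[Lemma 8.5]{CM} to study class-preserving automorphisms. The idea of placing $-1$ in the commutator subgroup of a twisted centralizer comes from \cite[Lemma 5.4]{Ma}. There it is applied to all twisted centralizers and requires $r/p$ to be even; the $(n-1)$-cycle lets us consider just one of them and removes this restriction. Finally, GIMs for $G(r,n)$ were constructed in \cite{APR,Ma1}, and for $G(r,p,n)$ with $d=1$ in \cite{Ma}. Our formula \eqref{pairs} is close to the Gelfand models of \cite{Ca2,MS}.

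\section{Preliminaries}

We keep the notation $G=G(r,p,q,n)$ and $d=\gcd(p,n)$. Let $\ZZ_r=\ZZ/r\ZZ$, let $e_1,\dots,e_n$ be the standard basis of $\ZZ_r^n$, and put $\one=e_1+\dots+e_n$. Multiples of $\one$ are called \emph{scalars}. Fix a primitive $r$th root of unity $\zeta$. For $x\in\ZZ_r^n$ we write
\[
t^x\eqdef\mathrm{diag}(\zeta^{x_1},\dots,\zeta^{x_n})\qquad\text{and}\qquad \Delta(x)\eqdef x_1+\dots+x_n .
\]
We identify $S_n$ with the permutation matrices, so that $wt^xw^{-1}=t^{wx}$, and we set $s_i=(i,i+1)$. Then $G=N\rtimes S_n$, where
\[
N=N(r,p,q,n)\eqdef\{x\in\ZZ_r^n:\Delta(x)\in p\ZZ_r\}\big/\langle \tfrac rq\one\rangle .
\]
We write $N$ additively, and $t^x$ for the element of $G$ corresponding to $x\in N$. The group $N$ is generated by $pe_1$ and the vectors $e_i-e_j$. If $k_\ell$ denotes the largest power of a prime $\ell$ dividing $k$, then the Sylow $\ell$-subgroup of $N$ is isomorphic as an $S_n$-module to $N(r_\ell,p_\ell,q_\ell,n)$.

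Conjugation by $g\in G(r,n)$ induces an automorphism $\Ad(g)$ of $G$. Complex conjugation induces the automorphism $\tau:t^xw\mapsto t^{-x}w$.

The group $S_n$ acts on itself by conjugation, on $N$, and on the character group $\widehat N$. We write $S(\cdots)$ for the common stabilizer in $S_n$ of the objects listed. By the method of little groups \cite[\S8.2]{Se}, the irreducible characters of $G$, each listed once, are the characters $\Ind_{N\rtimes S(y)}^G(y\otimes\psi)$, where $y$ runs over orbit representatives in $\widehat N$ and $\psi\in\Irr(S(y))$. Hence
\begin{equation}\label{little}
\Theta_G=\sum_y\Ind_{N\rtimes S(y)}^G\bigl(y\otimes\Theta_{S(y)}\bigr),
\end{equation}
and the formula for an induced character gives
\begin{equation}\label{value}
\Theta_G(t^xw)=\sum_{y\in\widehat N,\ wy=y}y(x)\,\Theta_{S(y)}(w).
\end{equation}

Call an automorphism $\nu$ \emph{class-inverting} if $\nu(g)$ is conjugate to $g^{-1}$ for every $g$. This property is preserved by composition with inner automorphisms.

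\begin{lem}[\cite{KM,BG}]\label{inverting}
If a finite group $G$ has a GIM with respect to $\nu$, then $\nu$ is class-inverting.
\end{lem}

\begin{proof}
The map $g\mapsto\nu(g)^{-1}$ extends to an anti-automorphism $\iota$ of $\CC G$ with $\iota^2=1$ and trace $|\cI_{G,\nu}|$. It permutes the simple factors $M_k(\CC)$ of $\CC G$. On a factor which it preserves, it is the adjoint for a symmetric or alternating form, and so has trace $\pm k$. The other factors contribute nothing to the trace. Taking degrees in the GIM gives $|\cI_{G,\nu}|=\Theta_G(1)$, so $\iota$ preserves every factor. It therefore fixes the center of $\CC G$ pointwise, and in particular fixes each class sum.
\end{proof}

\section{Class-inverting automorphisms of $G(r,p,q,n)$}

In this section $n\geq3$. We first find the shape of a class-inverting automorphism, and then derive a congruence from its existence.

\begin{lem}\label{rigid}
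Assume that we are in neither of the cases
\begin{enumerate}
\item[(a)] $n=3$, $r\in\{3,6\}$, and $3\mid q$;
\item[(b)] $n=r=q=4$.
\end{enumerate}
Then each class-inverting automorphism $\nu$ of $G$ has the form $\Ad(wt^x)\circ\tau$ with $w\in S_n$ and $x\in\ZZ_r^n$.
\end{lem}

\begin{proof}
Since $N$ is normal, $\nu(N)=N$. The automorphism induced on $G/N=S_n$ sends transpositions to transpositions, so it is inner, and we may assume that it is trivial. Then $\nu(s_i)$ is a conjugate of $s_i$ lying in $Ns_i$, so $\nu(s_i)=t^{k_i(e_i-e_{i+1})}s_i$ for some $k_i\in\ZZ_r$. Choose $x\in\ZZ_r^n$ with $x_i-x_{i+1}=k_i$ for all $i<n$. The automorphism $\mu=\Ad(t^{-x})\circ\nu$ fixes $S_n$ pointwise, and we must show that it acts on $N$ as $-1$. We know two things about it:
\begin{itemize}
\item its restriction to $N$ commutes with the action of $S_n$;
\item for each $g$, a matrix representing $\mu(g)$ is conjugate in $G(r,n)$ to $\zeta^ag^{-1}$ for some $a\in\frac rq\ZZ_r$.
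\end{itemize}

As $n\geq3$, the subgroup $(1-s_1)N$ is generated by $e_1-e_2$. Hence there is $j\in\ZZ_r$ with $\mu(e_1-e_2)=j(e_1-e_2)$, and then $\mu$ multiplies every $e_k-e_l$ by $j$. Take $g=t^{e_1-e_3}s_1$, so that $\mu(g)=t^{j(e_1-e_3)}s_1$. Conjugation in $G(r,n)$ preserves the product of the two nonzero off-diagonal entries of such a matrix, and permutes its diagonal entries. So for some $a\in\frac rq\ZZ_r$ we have
\[
j=2a-1\qquad\text{and}\qquad\{-j,0,\dots,0\}=\{a+1,a,\dots,a\},
\]
the latter as multisets of size $n-2$. If $a=0$ then $j=-1$. Suppose $a\neq0$. At most one entry on the right is then zero, so $n\leq4$.
\begin{itemize}
\item If $n=4$, then $a=-1$ and $1=j=-3$. Thus $q=r$ and $r\mid4$. Since (b) is excluded, $r=2$ and again $j=-1$.
\item If $n=3$, then $j=-1-a$ and $3a=0$, so $3\mid q$. Taking $g=t^{e_1-e_2}$ instead gives $\{j,-j,0\}=\{b-1,b+1,b\}$ for some $b$, whence $b\in\{0,\pm1\}$ and $3b=0$. If $b\neq0$ then $r=3$. If $b=0$ then $j=1$, because $j\neq-1$; so $a=-2$ and $r\mid6$. Either way we are in the excluded case (a).
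\end{itemize}
Therefore $j=-1$.

Finally, $\mu(pe_1)$ is conjugate to $-pe_1$, so it equals $-pe_k$ for some $k$. It is also fixed by every permutation fixing $1$. If $k\neq1$, choose $l\notin\{1,k\}$. Then $p(e_k-e_l)$ is a scalar with first coordinate zero, so $p=0$ in $\ZZ_r$. In all cases $\mu(pe_1)=-pe_1$, and thus $\mu=\tau$.
\end{proof}

\begin{lem}\label{cycle}
Let $x\in\ZZ_r^n$ and suppose $\Ad(t^x)\circ\tau$ is class-inverting on $G$. Then for each integer $m$ there is an integer $a$ such that
\[
\tfrac rq\mid a,\qquad r\mid na,\qquad\text{and}\qquad \Delta(x)-2m\equiv\tbinom n2a\pmod d.
\]
\end{lem}

\begin{proof}
Let $\gamma=(1,2,\dots,n)$ and $g=\Ad(t^{me_1})(\gamma)\in G$. Some permutation fixing $1$ conjugates $\gamma$ to $\gamma^{-1}$, and hence $g$ to $g^{-1}$. So $g$ is conjugate in $G$ to its image $\Ad(t^{x-me_1})(\gamma)$. Applying $\Ad(t^{-me_1})$, we see that $\gamma$ is conjugate in $G$ to $\Ad(t^{x-2me_1})(\gamma)$. This means that for some $h\in G(r,p,n)$ and some multiple $a$ of $r/q$, the matrix $k=ht^{x-2me_1}$ satisfies
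\[
k\gamma k^{-1}=\zeta^a\gamma.
\]
Write $k=t^yw$, so that $\Delta(y)\equiv\Delta(x)-2m\pmod p$. The displayed equation says that $w$ commutes with $\gamma$ and that $y_{i+1}=y_i+a$ for all $i$ modulo $n$. Hence $na=0$ and $\Delta(y)=ny_1+\binom n2a$ in $\ZZ_r$. Now reduce modulo $d$.
\end{proof}

\section{Constructing generalized involution models}

We now prove the existence statements in Theorem \ref{main}, beginning with part (1).

\begin{prop}\label{coprime}
If $d=1$ and $q$ or $n$ is odd, then $G$ has a GIM with respect to $\tau$.
\end{prop}

\begin{proof}
For an involution $\sigma\in S_n$, let $N^\sigma$ and $K_\sigma$ be the kernels of $1-\sigma$ and $1+\sigma$ on $N$, and define
\[
P_\sigma\eqdef N^\sigma/(1+\sigma)N,\qquad X_\sigma\eqdef\{\text{characters of }K_\sigma\text{ trivial on }(1-\sigma)N\}.
\]
We will index a model by the sets $X_\sigma$ and the twisted classes by the sets $P_\sigma$, and then match the two.

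\smallskip\noindent\emph{A model.}
Each character of $N$ has the form $x\mapsto\zeta^{\sum x_iv_i}$, where $v\in\ZZ_r^n$ is determined up to adding $a\one$ with $pa=0$. If $wv=v+a\one$, then applying $\Delta$ gives $na=0$, and so $a=0$ because $d=1$. Thus each $S(y)$ is the stabilizer of a vector, which is a Young subgroup. Substituting Example \ref{irs} into \eqref{little} gives
\begin{equation}\label{pairs}
\Theta_G=\sum_{(\sigma,y)}\Ind_{N\rtimes S(\sigma,y)}^G(y\otimes\epsilon_\sigma),
\end{equation}
summed over the $S_n$-orbits of pairs with $\sigma^2=1$ and $\sigma y=y$.

The characters $y$ fixed by $\sigma$ are the extensions to $N$ of the characters $\xi\in X_\sigma$. Given such a $\xi$, induce $\xi\otimes\epsilon_\sigma$ from $K_\sigma\rtimes S(\sigma,\xi)$ to $N\rtimes S(\sigma,\xi)$, and let $f$ span the inducing line. The result is the direct sum of one line for each extension $y$ of $\xi$, spanned by $\sum_{x\in N}y(x)^{-1}t^xf$. These lines are permuted by $S(\sigma,\xi)$, and $N\rtimes S(\sigma,y)$ acts on the line of $y$ by $y\otimes\epsilon_\sigma$. So we can collect the terms of \eqref{pairs} into
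\begin{equation}\label{model}
\Theta_G=\sum_{(\sigma,\xi)}\Ind_{K_\sigma\rtimes S(\sigma,\xi)}^G(\xi\otimes\epsilon_\sigma),
\end{equation}
summed over the $S_n$-orbits of pairs with $\sigma^2=1$ and $\xi\in X_\sigma$.

\smallskip\noindent\emph{The twisted classes.}
The set $\cI_{G,\tau}$ consists of the elements $t^x\sigma$ with $\sigma^2=1$ and $x\in N^\sigma$. The twisted action of $w\in S_n$ is conjugation, and that of $t^u$ adds $(1+\sigma)u$ to $x$. Hence twisted classes correspond to $S_n$-orbits of pairs $(\sigma,\bar x)$ with $\bar x\in P_\sigma$. If $\bar x$ has a representative $x$ fixed by $S(\sigma,\bar x)$, then the twisted centralizer of $t^x\sigma$ is $K_\sigma\rtimes S(\sigma,\bar x)$. Therefore \eqref{model} is a GIM, provided that
\begin{enumerate}
\item[(A)] there are bijections $P_\sigma\to X_\sigma$ compatible with the action of $S_n$;
\item[(B)] each $\bar x\in P_\sigma$ has a representative fixed by $S(\sigma,\bar x)$.
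\end{enumerate}

\smallskip\noindent\emph{The matching.}
Both $P_\sigma$ and $K_\sigma/(1-\sigma)N$ are killed by $2$, so in checking (A) and (B) we may replace $N$ by its Sylow $2$-subgroup $M$. Let $L=\ZZ_{r_2}^n$, and let $L_0\subset L$ be the kernel of $\Delta$. If $n$ is even, then $p$ and $q$ are odd and $M\cong L$. If $n$ is odd, then $L=L_0\oplus\langle\one\rangle$, and so $M\cong L_0\oplus Z$, where $Z$ is cyclic with trivial action.

In either case $M$ has a nondegenerate $S_n$-invariant pairing with values in $\CC^\times$, since the standard pairing on $L$ makes $L_0$ orthogonal to $\one$. The annihilators of $(1-\sigma)M$ and of $\ker(1+\sigma)$ are $M^\sigma$ and $(1+\sigma)M$. So the pairing identifies $P_\sigma$ with $X_\sigma$, which proves (A).

For the module $L$, the class of $x\in L^\sigma$ modulo $(1+\sigma)L$ amounts to the set of fixed points $i$ of $\sigma$ with $x_i\notin2\ZZ_{r_2}$. The indicator vector of this set is a representative as in (B). Property (B) passes to the direct summand $L_0$ by projecting this representative, and it is unaffected by adding a summand with trivial action. Thus (B) holds for $M$.
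\end{proof}

\begin{prop}\label{exceptions}
Each of the four groups listed in \eqref{four} has a GIM with respect to the identity automorphism.
\end{prop}

\begin{proof}
For $m\in\{3,4\}$, let $\Gamma_m=\ZZ_3\rtimes S_m$, where $S_m$ acts by its sign. In all four cases the Sylow $3$-subgroup of $N$ has order $3$ and is generated by the image of $e_1-e_2$, so $S_3$ acts on it by the sign. If $r=6$, the Sylow $2$-subgroup is $L_0\oplus Z$ as in the last proof, with $L_0\rtimes S_3\cong S_4$ and $|Z|=18/pq$. So the groups in \eqref{four} are, in order, $\Gamma_3$, $\Gamma_4\times\ZZ_2$, $\Gamma_4$, and $\Gamma_4$. A model for $\Gamma_4$ yields one for $\Gamma_4\times\ZZ_2$ on tensoring with both characters of $\ZZ_2$, so it suffices to treat $\Gamma_m$.

Fix a nontrivial character $\vartheta$ of $\ZZ_3$. The irreducible characters of $\Gamma_m$ are those of $S_m$, together with $\Ind_{\ZZ_3\times A_m}^{\Gamma_m}(\vartheta\otimes\psi)$ for $\psi\in\Irr(A_m)$. The classes of involutions are represented by $1$, by $s_1$, and, if $m=4$, by $s_1s_3$. The centralizer of $s_1$ is $C=C_{S_m}(s_1)$, and
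\[
\Ind_C^{\Gamma_m}(\sgn)=\alpha+\Ind_{\ZZ_3\times A_m}^{\Gamma_m}\bigl(\vartheta\otimes\Res_{A_m}\alpha\bigr),\qquad\text{where }\alpha=\Ind_C^{S_m}(\sgn).
\]
By Pieri's rule, $\alpha$ is $\chi^{(2,1)}+\chi^{(1^3)}$ or $\chi^{(2,2)}+\chi^{(2,1,1)}+\chi^{(1^4)}$. In both cases $\Res_{A_m}\alpha=\Theta_{A_m}$. It remains to supply the trivial character and, if $m=4$, the character $\chi^{(3,1)}$. The first comes from the centralizer of $1$. The centralizer of $s_1s_3$ has index $3$ and preserves the line through $(1,1,-1,-1)$ in the representation affording $\chi^{(3,1)}$. Its character on this line therefore induces to $\chi^{(3,1)}$.
\end{proof}

\section{Applications of long cycles}

The next two propositions contain the necessary conditions in Theorem \ref{main}. Together with Propositions \ref{coprime} and \ref{exceptions}, they complete its proof.

\begin{prop}\label{large}
Suppose $d\geq3$ and $G$ has a GIM. Then either $(r,p,q,n)$ appears in \eqref{four}, or $d=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod8$.
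\end{prop}

\begin{proof}
Since $d\geq3$, case (a) of Lemma \ref{rigid} forces $3\mid p$, and then $pq\mid3r$ leaves only the quadruples \eqref{four}. Case (b) forces $(r,p,q,n)=(4,4,4,4)$. Both outcomes are allowed.

In all other cases, Lemmas \ref{inverting} and \ref{rigid} show that some $\Ad(t^x)\circ\tau$ is class-inverting. Subtracting the congruences of Lemma \ref{cycle} for $m=0$ and $m=1$, we find an integer $a$ with
\[
\tfrac rq\mid a,\qquad r\mid na,\qquad\text{and}\qquad 2\equiv\tbinom n2a\pmod d.
\]
Doubling the congruence gives $d\mid4$, so $d=4$. The congruence then says that $a$ is odd and $n\equiv4\pmod8$. From $4\mid p\mid r\mid na$ we get $r\equiv p\equiv4\pmod8$. Finally $r/q$ is odd because it divides $a$, so $q\equiv4\pmod8$.
\end{proof}

\begin{prop}\label{two}
If $n>2$, $d=2$, and $q$ is odd, then $G$ has no GIM.
\end{prop}

\begin{proof}
Here $r$ and $n$ are even, so the matrix $-1=t^{(r/2)\one}$ represents a central element $z\in G$. Let $\pi=(1,2,\dots,n-1)$. Its centralizer in $S_n$ is the group $\langle\pi\rangle$, which has odd order.

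We first show that $\Theta_G(z\pi)\neq\Theta_G(\pi)$. A character $y\in\widehat N$ is fixed by $\pi$ exactly when it is trivial on $(1-\pi)N$. This subgroup contains $e_i-e_j$ for all $i,j<n$, so for such a character $S(y)$ is $S_{n-1}$ or $S_n$. By the Frobenius--Schur theorem, $\Theta_{S(y)}(\pi)$ is the number of square roots of $\pi$ in $S(y)$, which is $1$. Thus \eqref{value} shows that $\Theta_G(t^x\pi)$ is nonzero if and only if $x\in(1-\pi)N$. Every vector representing an element of $(1-\pi)N$ has last coordinate in $\frac rq\ZZ_r$, which does not contain $r/2$ since $q$ is odd. Hence $\Theta_G(z\pi)=0\neq\Theta_G(\pi)$.

Now suppose that $G$ has a GIM with respect to $\nu$. By Lemma \ref{inverting} we have $\nu(z)=z$, so $z$ lies in every twisted centralizer. Some summand $\Ind_H^G(\lambda)$ of the model takes different values at $\pi$ and $z\pi$. Then $\lambda(z)\neq1$, and $H$ contains a conjugate of $\pi$. After conjugating, we obtain an element $\omega\in\cI_{G,\nu}$ whose twisted centralizer $H$ satisfies
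\[
\pi\in H\qquad\text{and}\qquad z\notin[H,H].
\]

The group $H$ is the fixed subgroup of $\theta=\Ad(\omega)\circ\nu$, which is class-inverting and has $\theta^2=1$. Neither exception in Lemma \ref{rigid} applies, so $\theta=\Ad(wt^x)\circ\tau$ for some $w$ and $x$. Passing to $G/N$, we see that $w^2=1$ and that $w$ commutes with $\pi$, so $w=1$. The equation $\theta(\pi)=\pi$ now says that $x-\pi x$ is a scalar. Its last coordinate is zero, so $x_1=\dots=x_{n-1}$. Changing $x$ by a scalar, we may take $x=be_n$. As $r/q$ is even, Lemma \ref{cycle} shows that $b$ is even, say $b=2k$. Then
\[
\theta=\Ad(t^{ke_n})\circ\tau\circ\Ad(t^{ke_n})^{-1}.
\]
So $H$ is the image of the fixed subgroup of $\tau$ under an automorphism that fixes $z$.

The fixed subgroup of $\tau$ contains $S_n$ and the diagonal matrices $\delta_{ij}=t^{(r/2)(e_i+e_j)}$ for $i\neq j$. For distinct $i,j,l$, the commutator of $(i,j)$ and $\delta_{il}$ is $\delta_{ij}$. Since $z=\delta_{12}\delta_{34}\cdots\delta_{n-1,n}$, it follows that $z\in[H,H]$, a contradiction.
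\end{proof}

\section{Isomorphism classes of $G(r,p,q,n)$}\label{iso-sect}

Let $G'=G(r,p',q',n)=N'\rtimes S_n$, where $pq=p'q'$. For sufficiency in Theorem \ref{iso} we split off a cyclic summand as in \cite[Proposition 3.2]{CM}, but one prime at a time. For necessity when $n\geq3$ we use the same two invariants as \cite[Proposition 3.4]{CM}.

\begin{proof}[Proof of Theorem \ref{iso}]
Assume (i) or (ii). It is enough to show that for each prime $\ell$ the Sylow $\ell$-subgroups of $N$ and $N'$ are isomorphic $S_n$-modules. This is clear if $p_\ell=p'_\ell$, so suppose otherwise.

If (ii) holds and $\ell=2$, the two modules are $N(r_2,r_2,1,2)$ and $N(r_2,1,r_2,2)$. Each is cyclic of order $r_2$, with $s_1$ acting as $-1$. In every other case, the hypothesis implies that $n_\ell$ divides all of $p_\ell,p'_\ell,q_\ell,q'_\ell$. Let $L_0$ be the kernel of $\Delta$ on $\ZZ_{r_\ell}^n$, and let $C$ be the group of scalars in $L_0$, which has order $n_\ell$. Since $n_\ell\mid p_\ell$, each element of $N(r_\ell,p_\ell,q_\ell,n)$ is represented by an element of $L_0$ plus a scalar. Since $n_\ell\mid q_\ell$, the group $C$ has trivial image there. Hence
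\[
N(r_\ell,p_\ell,q_\ell,n)\cong L_0/C\oplus Z,
\]
where $Z$ is cyclic with trivial action. The order of the left side is $r_\ell^n/(pq)_\ell$, so the right side is unchanged on passing from $(p,q)$ to $(p',q')$.

Conversely, assume $G\cong G'$. If $n=1$ then (i) is automatic. If $n\geq3$, the center of $G$ consists of the scalars in $N$, and has order $\frac r{pq}\gcd(p,n)$. The abelianization is $\ZZ_2\times(p\ZZ_r/\frac{rn}q\ZZ_r)$, of order $\frac{2r}{pq}\gcd(q,n)$. So (i) holds.

Let $n=2$ and suppose that (i) fails, so that $pq$ is even. The group $[G,G]=(1-s_1)N$ is generated by $\gcd(p,2)(e_1-e_2)$, and $e_1-e_2$ has order $r/\gcd(q,2)$. If $p$ and $q$ were both even, then one of $p',q'$ would be odd and the other divisible by $4$. The commutator subgroups of $G$ and $G'$ would then have orders $r/4$ and $r/2$, which is impossible. By symmetry we may therefore assume that $p,q'$ are even and $p',q$ are odd. Then $r/pq$ is an integer, and we must show that it is odd.

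If it is even, then $4\mid r$, so both groups are nonabelian and their centers are the fixed subgroups of $s_1$ in $N$ and $N'$. As $q$ is odd, the center of $G$ consists of scalars and is cyclic. The center of $G'$ contains a group of scalars of even order $r/pq$, and also the nonscalar element $\frac r2e_1$ of order $2$. It is therefore not cyclic, a contradiction.
\end{proof}

\end{document}
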